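\documentclass[12pt,a4paper]{amsproc}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amscd}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{defin}[theorem]{Definition}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\To}{\longrightarrow}
\newcommand{\lop}{\curvearrowright}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Xco}{X^{\mathrm{co}}}
\newcommand{\Ave}{\operatorname{Ave}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\spn}{\operatorname{span}}

\title[Obstructions to actions on twisted sums]{Obstructions to group actions on twisted sums of Banach spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let a group $G$ act boundedly on the subspace $X$ and on the quotient $Y$ of a twisted sum $Z$, and assume that these actions lift to a uniformly bounded family of operators on $Z$. Castillo and Ferenczi proved that they lift to a bounded action if (A) $G$ is amenable and (U) $X$ is equivariantly complemented in its bidual, and asked whether these hypotheses are necessary. We show that their conclusion characterizes both of them. For every nonamenable group it fails on a twisted Hilbert space, with multiples of the regular representation at both ends and liftings of norm at most $1+\varepsilon$. For every Banach space $X$ not complemented in its bidual it fails for an abelian group acting trivially on $X$. For every infinite group it fails if the projection in (U) is not required to be equivariant.
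\end{abstract}

\maketitle

\section{Introduction}

Three questions turn out to be closely related:
\begin{itemize}
\item[(a)] When can a uniformly bounded family of operators on a twisted sum be corrected to a group action?
\item[(b)] When is a group amenable?
\item[(c)] When is a Banach space an ultrasummand, that is, complemented in its bidual?
\end{itemize}
Question (a) was studied by Castillo and Ferenczi \cite{CF}. Consider an exact sequence $0\to X\to Z\to Y\to 0$ and bounded actions $u,v$ of a group $G$ on $X,Y$. Their main results use two hypotheses: (A) $G$ is amenable, and (U) there is an equivariant projection $X^{**}\to X$. Under (A) and (U) they obtain a \emph{splitting theorem} (a sequence of $G$-spaces that splits does so equivariantly) and a \emph{lifting theorem} (if the pairs $(u(g),v(g))$ lift to uniformly bounded operators on $Z$, then they lift to a bounded action). They give examples showing that neither hypothesis can be removed from the first. For the second they leave this as an open problem \cite[\S 11.1]{CF}.

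The splitting theorem belongs to bounded cohomology in degree one, and much is known about its converses. It fails for Hilbert spaces and free groups \cite{PS}. The recent solution of Dixmier's problem by OpenAI \cite{OAI1}, see also Alekseev \cite{A}, shows that it fails for Hilbert spaces and any nonamenable group. In the direction of (c), ultrasummands are characterized by the existence of vector valued invariant means, see Bustos Domecq \cite{B}, Kania \cite{Ka}, and Goucher and Kania \cite{GK}.

The lifting theorem belongs to degree two, and it has an additional difficulty. A split sequence always carries the diagonal action, so a counterexample requires a nontrivial twisted sum whose twisting produces the cohomology class. To our knowledge no counterexample was available, even for a free group. Let us call a sequence \emph{obstructed} when it has a uniformly bounded family of liftings but no compatible bounded action. We prove the following.
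\begin{itemize}
\item A group is amenable if and only if it has no obstructed twisted Hilbert space (Theorem \ref{hilbert} and Corollary \ref{char}).
\item A Banach space $X$ is an ultrasummand if and only if it is not the subspace of an obstructed sequence for an amenable group acting trivially on $X$ (Theorem \ref{ultra}).
\item A group is finite if and only if it has no obstructed sequence in which $X$ is an ultrasummand (Theorem \ref{finite}). So the projection in (U) has to be equivariant.
\end{itemize}
The first result is sharp in two respects. The spaces $X$ and $Y$ are Hilbert spaces with unitary actions, and the liftings are $(1+\varepsilon)$-isometries, whereas isometric liftings always form an action. In the last section we also observe that, in contrast, (A) can be deleted from the theorem of \cite{CF} on equivariant quasilinear maps when $X$ is reflexive.

The proof of Theorem \ref{hilbert} owes a great deal to earlier work. From \cite{OAI1} we take the idea of pairing the sparse sets of labels given by nonamenability with random frames of small dimension, and of exploiting that dimension through a Hilbert--Schmidt estimate. Labelled paths with several levels, and tensor products of frames along them, are used in OpenAI's proof \cite{OAI2} that strong Ulam stability characterizes amenability of countable groups, which answers a question of \cite{BOT}. That theorem is the closest result to ours. It is also a degree two phenomenon, but it concerns almost multiplicative unitaries on a Hilbert space and involves no twisted sum. We add two ingredients. One is a cocycle built from the matrix $1/|s-t|$ and the position of the maximum of a Green function along a path. The other is a pair of almost linear substitutes for the analysis and synthesis operators of a frame, which turn the cocycle into a twisted sum. They rely on the logarithmic device of Kalton and Peck \cite{KP}. No theorem of \cite{OAI1,OAI2} is used in our proofs.

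\section{The Background}

Groups are discrete and scalars may be real or complex. A \emph{$G$-space} is a Banach space with a uniformly bounded linear action of $G$. It is a \emph{$G$-ultrasummand} if some projection $X^{**}\to X$ commutes with the action.

\begin{defin}
Let $0\to X\to Z\stackrel{\pi}{\to} Y\to 0$ be an exact sequence of Banach spaces in which $X,Y$ are $G$-spaces with actions $u,v$. A \emph{bounded lifting} is a uniformly bounded family $(T_g)_{g\in G}$ of operators on $Z$ for which the diagrams
$$\begin{CD}
0@>>> X @>>> Z @>>> Y @>>> 0\\
@. @V{u(g)}VV @V{T_g}VV @VV{v(g)}V @.\\
0@>>> X @>>> Z @>>> Y @>>> 0
\end{CD}$$
commute. A \emph{compatible action} is a bounded lifting $\lambda$ such that $\lambda(gh)=\lambda(g)\lambda(h)$. The sequence is \emph{obstructed} if it has a bounded lifting and no compatible action.
\end{defin}

Each $T_g$ is automatically invertible. The lifting theorem reads as follows.

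\begin{theorem}[{\cite[\S 11.1]{CF}}]\label{CF}
If $G$ is amenable and $X$ is a $G$-ultrasummand, then the sequence is not obstructed.
\end{theorem}

\noindent\textbf{Quasilinear maps.} For a homogeneous map $\Phi$ between normed spaces we put $\|\Phi\|=\sup_{\|y\|\le1}\|\Phi y\|$, and we denote by $Q(\Phi)$ the least constant such that
$$\|\Phi(y+y')-\Phi y-\Phi y'\|\le Q(\Phi)(\|y\|+\|y'\|).$$
The map is quasilinear if $Q(\Phi)<\infty$. For a map acting coordinatewise between $\ell_2$-sums, $\|\bigoplus\Phi_i\|=\sup\|\Phi_i\|$ and $Q(\bigoplus\Phi_i)=\sup Q(\Phi_i)$. Writing $\Psi(y+y')$ as $\Psi y+\Psi y'$ plus an error, and applying the quasilinearity of $\Phi$ twice, gives
\begin{equation}\label{comp}
Q(\Phi\Psi)\le Q(\Phi)\big(2\|\Psi\|+Q(\Psi)\big)+\|\Phi\|Q(\Psi).
\end{equation}
By a theorem of Kalton \cite{K}, a quasilinear map $\Omega$ from a dense subspace of a Hilbert space to a Banach space is $z$-linear: there is a constant $K_\Omega$ such that $\|\Omega(\sum y_j)-\sum\Omega y_j\|\le K_\Omega\sum\|y_j\|$ for all finite sums.

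We write $[u(g),\Omega]=u(g)\Omega-\Omega u(g)$. A \emph{derivation} of $u$ is a family of linear maps $d(g)$ such that $d(gh)=u(g)d(h)+d(g)u(h)$. The letter $P_S$ always denotes the coordinate projection onto a set $S$ of indices.

\section{Almost linear maps}\label{almost}

A family of many unit vectors in a space of small dimension has a synthesis operator $V$ of large norm, although $V$ can be almost isometric on vectors of small support. We shall replace $V$ and $V^*$ by maps of norm at most $2$ which behave like them on small sets of coordinates. These maps cannot be linear, but their quasilinearity constants can be as small as we like.

\begin{lemma}\label{cut}
Let $I$ be a finite set, $\mathcal H$ a Hilbert space, $r\ge1$ and $\Lambda>0$. Let $U$ be an operator from a normed space into $\ell_2(I;\mathcal H)$ such that $\|P_SU\|\le2$ whenever $|S|\le r$. There is a homogeneous map $\Theta_U$ between the same spaces such that:
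\begin{itemize}
\item[(a)] each $\Theta_Uy$ has at most $r/3$ nonzero coordinates, and $\|\Theta_U\|\le\min\{2,\|U\|\}$;
\item[(b)] $Q(\Theta_U)\le 24/\Lambda$;
\item[(c)] $\|P_S(\Theta_U-U)\|\le e^{\Lambda}\sqrt{12|S|/r}$ for every $S\subset I$.
\end{itemize}
\end{lemma}

\begin{proof}
Put $\tau=\sqrt{12/r}$ and $\varphi(s)=\min\{1,\Lambda^{-1}\log^+(s/\tau)\}$. Set $\Theta_U0=0$ and
$$(\Theta_Uy)_i=\varphi\left(\frac{\|(Uy)_i\|}{\|y\|}\right)(Uy)_i .$$
If there were $\lceil r/3\rceil\le r$ indices with $\|(Uy)_i\|>\tau\|y\|$, the set $S$ formed by them would satisfy $\|P_SUy\|>2\|y\|$. This gives (a). The $i$-th coordinate of $\Theta_Uy-Uy$ vanishes if $\|(Uy)_i\|\ge\tau e^\Lambda\|y\|$, and otherwise has norm at most $\tau e^\Lambda\|y\|$. This gives (c).

For (b), take nonzero vectors with $y_1+y_2+y_3=0$. Put $z_j=Uy_j$, $a=\sum_j\|y_j\|$ and $m_i=\sum_j\|z_{j,i}\|$. The union $S$ of the supports of the $\Theta_Uy_j$ has at most $r$ elements. Since $\sum_jz_{j,i}=0$, for $i\in S$ we have
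$$\sum_j(\Theta_Uy_j)_i=\sum_j\left(\varphi\Big(\frac{\|z_{j,i}\|}{\|y_j\|}\Big)-\varphi\Big(\frac{m_i}{a}\Big)\right)z_{j,i}.$$
The function $\varphi$ is $\Lambda^{-1}$-Lipschitz in $\log s$, so the $j$-th term, if nonzero, has norm at most
$$\frac{\|z_{j,i}\|}{\Lambda}\left(\log\frac{m_i}{\|z_{j,i}\|}+\log\frac a{\|y_j\|}\right)\le\frac1\Lambda\left(m_i+a\frac{\|z_{j,i}\|}{\|y_j\|}\right).$$
The right side has $\ell_2(S)$-norm at most $4a/\Lambda$. Hence $\|\sum_j\Theta_Uy_j\|\le12a/\Lambda\le24(\|y_1\|+\|y_2\|)/\Lambda$.
\end{proof}

We use the restricted isometry property of random sign matrices in the following form. Given $\theta,\delta\in(0,1)$ there is $\sigma\in(0,1)$ such that, for each finite set $I$ with $|I|\ge1/\sigma$, there are a Hilbert space $K_I$ with $\dim K_I\le\theta|I|$ and an operator $V_I:\ell_2(I)\to K_I$ satisfying
\begin{equation}\label{rip}
\|V_Ie_i\|=1\quad(i\in I),\qquad \|P_SV_I^*V_IP_S-P_S\|\le\delta\quad(|S|\le\sigma|I|).
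\end{equation}
This follows from \cite[Theorem 5.2]{BDDW}, applied to a matrix with $k=\lfloor\theta|I|\rfloor$ rows and independent entries $\pm k^{-1/2}$, once $\sigma\log(1/\sigma)$ is small enough in terms of $\theta$ and $\delta$.

\begin{prop}\label{frames}
For $\theta,\delta\in(0,1)$ there is $\rho\in(0,\sigma]$ with the following property. Let $I,J$ be finite sets with at least $1/\rho$ elements each, and put $V=V_I\otimes V_J$. There are homogeneous maps
$$D:K_I\otimes K_J\To\ell_2(I\times J),\qquad E:\ell_2(I\times J)\To K_I\otimes K_J$$
such that
\begin{equation}\label{DE}
\|D\|,\|E\|\le4,\qquad Q(D),Q(E)\le7\delta .
\end{equation}
Moreover, if $S\subset S_1\times S_2$ with $|S_1|\le\rho|I|$ and $|S_2|\le\rho|J|$, then
\begin{equation}\label{thin}
\begin{gathered}
\|VP_S\|\le2,\qquad\|P_SV^*VP_S-P_S\|\le3\delta,\\
\|P_S(D-V^*)\|\le4\delta,\qquad\|(E-V)P_S\|\le4\delta .
\end{gathered}
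\end{equation}
\end{prop}

\begin{proof}
Put $\Lambda=48/\delta$ and choose $\rho\le\sigma$ with $e^\Lambda\sqrt{12\rho/\sigma}\le\delta/2$. We first treat one factor, with coefficients in a Hilbert space $\mathcal H$. Let $\widetilde V=V_I\otimes\id_{\mathcal H}$ and $r=\sigma|I|$. By \eqref{rip}, $\|\widetilde VP_S\|\le2$ for $|S|\le r$, so Lemma \ref{cut} provides maps
$$D_I=\Theta_{\widetilde V^*},\qquad E_I=\widetilde V\,\Theta_{\id}.$$
The values of $\Theta_\id$ and its differences $\Theta_\id(z+z')-\Theta_\id z-\Theta_\id z'$ have at most $r$ nonzero coordinates. Therefore $\|D_I\|,\|E_I\|\le2$ and $Q(D_I),Q(E_I)\le\delta$. Also $\Theta_\id$ does not enlarge supports, so part (c) of the lemma yields
$$\|P_{S_1}(D_I-\widetilde V^*)\|\le\delta,\qquad\|(E_I-\widetilde V)P_{S_1}\|\le\delta\qquad(|S_1|\le\rho|I|).$$

Take these maps for $I$ with $\mathcal H=K_J$, and for $J$ with scalar coefficients. Define
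$$D=\Big(\bigoplus_{i\in I}D_J\Big)D_I,\qquad E=E_I\Big(\bigoplus_{i\in I}E_J\Big).$$
Then \eqref{DE} follows from \eqref{comp}. It suffices to prove \eqref{thin} for $S=S_1\times S_2$. The first two estimates follow from \eqref{rip} by taking tensor products. If $\|y\|\le1$, then $P_SDy$ is within $2\delta$ of $(P_{S_1}\otimes P_{S_2}V_J^*)D_Iy$, which is within $2\delta$ of $P_SV^*y$. If $\|z\|\le1$ and $z$ is supported in $S$, then $z'=(\bigoplus E_J)z$ is supported in $S_1$, has norm at most $2$, and is within $\delta$ of $(\id\otimes V_J)z$. So $Ez=E_Iz'$ is within $2\delta$ of $\widetilde Vz'$, which is within $2\delta$ of $Vz$.
\end{proof}

\section{Actions on twisted Hilbert spaces}

Throughout this section $G$ is nonamenable, and $u$ denotes the action of $G$ by left translations on spaces of the form $\ell_2(G;K)$.

\begin{theorem}\label{hilbert}
Let $G$ be a nonamenable group, $H=\ell_2(G;\ell_2)$ and $\varepsilon>0$. There is an exact sequence $0\to H\to Z\to H\to0$, with an isometric embedding and a metric quotient map, such that for the action $u$ at both ends:
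\begin{itemize}
\item[(a)] there is a bounded lifting with $\|T_g\|,\|T_g^{-1}\|\le1+\varepsilon$ for all $g\in G$;
\item[(b)] there is no compatible action on $Z$.
\end{itemize}
\end{theorem}

The space $Z$ is separable if $G$ is countable. Since a Hilbert $G$-space is reflexive, and hence a $G$-ultrasummand, Theorems \ref{CF} and \ref{hilbert} give:

\begin{corollary}\label{char}
For a group $G$ the following are equivalent:
\begin{itemize}
\item[(a)] $G$ is amenable.
\item[(b)] No sequence in which $X$ is a $G$-ultrasummand is obstructed.
\item[(c)] No sequence in which $X$ and $Y$ are Hilbert spaces with unitary actions is obstructed.
\end{itemize}
\end{corollary}

The theorem will be obtained by adding up the maps in the next statement.

\begin{prop}\label{local}
For every $N\ge3$ there are a finite dimensional Hilbert space $K\ne0$ and a bounded homogeneous map $\Omega$ on $\ell_2(G;K)$, with $Q(\Omega)\le1$, such that:
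\begin{itemize}
\item[(a)] for each $g\in G$ there is an operator $\ell(g)$ with $\|[u(g),\Omega]+\ell(g)\|\le161$;
\item[(b)] every derivation $d$ of $u$ on $\ell_2(G;K)$ satisfies
$$\sup_{g\in G}\|[u(g),\Omega]+d(g)\|\ge\tfrac13\log(N-1)-81 .$$
\end{itemize}
\end{prop}

Fix $N$ and put
$$\delta=\frac1{1000N^2},\qquad\theta=\delta^2,\qquad\eta=\min\Big\{\frac\rho8,\frac\delta N\Big\},$$
where $\rho$ is given by Proposition \ref{frames}. Nonamenability enters only through the following lemma. A list $s_1,\dots,s_n$ in $G$, with repetitions allowed, is \emph{symmetric} if $s_1^{-1},\dots,s_n^{-1}$ is a rearrangement of it.

\begin{lemma}\label{green}
There are a symmetric list $s_1,\dots,s_n$ with $n\ge4/\rho$ and a function $f:G\to(0,\infty)$ such that $f(x)<f(e)$ for $x\ne e$ and
$$\frac1n\sum_{i=1}^nf(xs_i)\le\eta f(x)\qquad(x\in G).$$
\end{lemma}

\begin{proof}
By Kesten's theorem \cite{Ke}, some finite symmetric subset of $G$ has a Markov operator of norm less than $1$ on $\ell_2(G)$. List all the products of a fixed large number of its elements, repeating the list if necessary. We obtain $n\ge4/\rho$ and $\|\mathsf M\|\le\eta/4$, where $\mathsf M\xi(x)=\frac1n\sum_i\xi(xs_i)$. The function $f_0=\sum_{j\ge0}\eta^{-j}\mathsf M^j\delta_e$ satisfies
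$$\mathsf Mf_0\le\eta f_0,\qquad f_0(e)\ge1,\qquad\|f_0-\delta_e\|_2\le1/3 .$$
It is positive on the subgroup $G_0$ generated by the list. Put $f=f_0$ on $G_0$. In each other left coset choose a representative $z$ and put $f(zx)=f_0(x)/2$ for $x\in G_0$.
\end{proof}

Let $(x_j)$ be the random walk from an arbitrary point $x_0$, with independent steps chosen uniformly from the list. Markov's inequality gives, for every $g\in G$,
\begin{equation}\label{climb}
\mathbb P\big(f(g^{-1}x_j)\ge f(g^{-1}x_0)\text{ for some }j\ge1\big)\le\sum_{j\ge1}\eta^j\le2\eta .
\end{equation}
By symmetry the same holds for the walk with steps $s_i^{-1}$. In particular the walk returns to $x_0$ with probability at most $2\eta$.

\medskip\noindent\textbf{The spaces.} Let $I_t=\{1,\dots,n\}^t$ and $\Gamma=G\times I_N$. We view $\gamma=(\gamma_0;i_1,\dots,i_N)\in\Gamma$ as a labelled path with vertices $\gamma_t=\gamma_{t-1}s_{i_t}$. The group acts on $\Gamma$ by left translation, leaving the labels unchanged. Write $[N-1]=\{1,\dots,N-1\}$. For $t\in[N-1]$, a path is determined by the vertex $x=\gamma_t$, its \emph{past} $(i_1,\dots,i_t)\in I_t$ and its \emph{future} $(i_{t+1},\dots,i_N)\in I_{N-t}$. Thus
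$$W:=\ell_2(\Gamma\times[N-1])=\bigoplus_{x\in G}\ \bigoplus_{t=1}^{N-1}\ell_2(I_t\times I_{N-t}).$$
We call these summands \emph{blocks}, and we set
$$H_N=\bigoplus_{x\in G}\ \bigoplus_{t=1}^{N-1}K_{I_t}\otimes K_{I_{N-t}}=\ell_2(G;K).$$
Applying Proposition \ref{frames} block by block, with choices independent of $x$, we obtain a bounded operator $V:W\to H_N$ and maps $D:H_N\to W$ and $E:W\to H_N$. They commute with translations and satisfy \eqref{DE}.

Call $S\subset\Gamma\times[N-1]$ \emph{thin} if in every block it is contained in a product $S_1\times S_2$ with $|S_1|\le\rho|I_t|$ and $|S_2|\le\rho|I_{N-t}|$. The estimates \eqref{thin} hold for all thin sets. Put $\xi_{\gamma,t}=Ve_{\gamma,t}$. For each $\gamma$, the vectors $\xi_{\gamma,1},\dots,\xi_{\gamma,N-1}$ are orthonormal, since they lie in different blocks.

For $g\in G$, let $a_g(\gamma)$ be the least $t\in\{0,\dots,N\}$ at which $f(g^{-1}\gamma_t)$ is maximal. Then $a_{kg}(k\gamma)=a_g(\gamma)$. If the vertices of $\gamma$ are distinct, then $a_{\gamma_j}(\gamma)=j$ for all $j$. Define
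$$S(g,h)=\{(\gamma,t):t\text{ lies strictly between }a_g(\gamma)\text{ and }a_h(\gamma)\}.$$

\begin{lemma}\label{isthin}
The set $S(g,h)$ is thin, and it remains thin after any two points are added.
\end{lemma}

\begin{proof}
Fix a block $(x,t)$. If $(\gamma,t)\in S(g,h)$ and $\gamma_t=x$, then $f(k^{-1}\gamma_j)\ge f(k^{-1}x)$ for some $k\in\{g,h\}$ and some $j<t$. This is a condition on the past alone, and by \eqref{climb} it holds for a proportion at most $4\eta$ of all pasts. The same argument applies to the future. Finally, $4\eta+2/n\le\rho$.
\end{proof}

\noindent\textbf{The quasilinear map.} Let $\kappa$ be the matrix indexed by $[N-1]$ with $\kappa_{st}=1/|s-t|$ for $s\ne t$ and $\kappa_{tt}=0$. Testing on a constant vector for the lower bound, and using row sums for the upper bound, we get
\begin{equation}\label{kappa}
2\log(N-1)-2\le\|\kappa\|\le N .
\end{equation}
On the other hand, each column of $\kappa$ has norm less than $2$. By Hilbert's inequality each corner $P_{\{s\le a\}}\kappa P_{\{t>a\}}$, and hence its transpose, has norm less than $4$.

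We let $\kappa$ act on $W$ in the variable $t$. Let $R_g$ be the coordinate projection onto $\{(\gamma,t):t>a_g(\gamma)\}$, and define
\begin{gather*}
\Omega_g=E\kappa R_gD,\qquad\Omega=\Omega_e,\\
M_{g,h}=P_{S(g,h)}\,\kappa(R_g-R_h)\,P_{S(g,h)},\qquad L_{g,h}=VM_{g,h}V^*.
\end{gather*}
By construction,
$$\Omega_g=u(g)\Omega u(g)^{-1},\qquad L_{kg,kh}=u(k)L_{g,h}u(k)^{-1}.$$
The operators $L_{g,h}$ are linear, with $\|M_{g,h}\|\le N$ and $\|L_{g,h}\|\le4N$. By \eqref{comp} and \eqref{DE},
$$Q(\Omega)\le7\delta(8N+7\delta N)+28\delta N\le1 .$$

\begin{lemma}\label{near}
$\|\Omega_g-\Omega_h-L_{g,h}\|\le161$ for all $g,h\in G$.
\end{lemma}

\begin{proof}
Write $M=M_{g,h}$ and $A=\kappa(R_g-R_h)-M$. The operator $A$ acts on each path separately. Suppose that $a=a_g(\gamma)<b=a_h(\gamma)$, and let $J=\{t:a<t<b\}$. On the path $\gamma$ we have
$$A=P_{\{s\le a\}}\kappa P_J+P_{\{s\ge b\}}\kappa P_J+\kappa P_{\{b\}},$$
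where the last term is absent if $b=N$. The case $a>b$ is symmetric, and $A$ vanishes on $\gamma$ if $a=b$. Hence $\|A\|\le10$.

Let $\|y\|\le1$ and $z=Dy$, so that $\|z\|\le4$ and $\kappa R_gz=\kappa R_hz+Mz+Az$. Using the quasilinearity of $E$ twice,
$$\|\Omega_gy-\Omega_hy-E(Mz)-E(Az)\|\le7\delta(12N+80)\le273\delta N .$$
We have $\|E(Az)\|\le160$. Since $S(g,h)$ is thin, \eqref{thin} gives
$$\|E(Mz)-VMz\|\le16\delta N,\qquad\|VM(Dy-V^*y)\|\le8\delta N .$$
The total is at most $160+297\delta N\le161$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{local}]
Since $[u(g),\Omega]=(\Omega_g-\Omega_e)u(g)$, part (a) holds with $\ell(g)=-L_{g,e}u(g)$.

For (b), let $d$ be a derivation and assume that the supremum $C$ in the statement is finite. Put $c(g)=d(g)u(g)^{-1}$. Then $c(kg)=u(k)c(g)u(k)^{-1}+c(k)$ and $\|\Omega_g-\Omega_e+c(g)\|\le C$. Therefore the linear operators
$$b_{g,h}=L_{g,h}+c(g)-c(h)$$
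satisfy $\|b_{g,h}\|\le\beta:=161+2C$ and $b_{kg,kh}=u(k)b_{g,h}u(k)^{-1}$, as well as
\begin{equation}\label{defect}
b_{g,k}-b_{g,h}-b_{h,k}=L_{g,k}-L_{g,h}-L_{h,k}.
\end{equation}
The number $\langle b_{\gamma_i,\gamma_j}\xi_{\gamma,t},\xi_{\gamma,s}\rangle$ does not change when $\gamma$ is translated, so it depends only on the labels of $\gamma$. Let $B^{i,j}_{st}$ be its average over all labels in $I_N$. The matrix $B=(B^{0,N}_{st})_{s,t\in[N-1]}$ is an average of compressions of operators of norm at most $\beta$. Thus $\|B\|\le\beta$. We shall see that $B$ is close to $\kappa$ off the diagonal. Fix $s\ne t$, and put $m=\min\{s,t\}$ and $m'=\max\{s,t\}$.

\medskip\noindent\textbf{Claim 1.} \emph{$|B^{0,m}_{st}|\le2\beta\delta$ and $|B^{m,N}_{st}|\le2\beta\delta$.}

For the first estimate, normalize $\gamma_0=e$, fix the first $m'$ labels, and let the remaining ones run over $I=I_{N-m'}$. The operator $b_{\gamma_0,\gamma_m}$ and the vertices $\gamma_m,\gamma_{m'}$ are then fixed. The pairs $(\gamma,m')$ lie in one block and share their past. So the vectors $\xi_{\gamma,m'}$ lie in a subspace of dimension at most $\theta|I|$. Let $\Pi$ be the orthogonal projection onto it. The $|I|$ distinct pairs $(\gamma,m)$ also lie in one block and share their past, and their futures all begin with the same label. Since $1/n\le\rho$, they form a thin set $S$. For every operator $b$ with $\|b\|\le\beta$,
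$$\Ave|\langle b\xi_{\gamma,m},\xi_{\gamma,m'}\rangle|\le\big(\Ave\|\Pi b\xi_{\gamma,m}\|^2\big)^{1/2}=\frac{\|\Pi bVP_S\|_{\mathrm{HS}}}{\sqrt{|I|}}\le2\beta\sqrt\theta .$$
Apply this to $b_{\gamma_0,\gamma_m}$ or to its adjoint, and then average over the first $m'$ labels.

For the second estimate, normalize $\gamma_N=e$, fix the last $N-m$ labels, and let the first $m$ run over $I_m$. Now $b_{\gamma_m,\gamma_N}$, $\gamma_m$ and $\gamma_{m'}$ are fixed. The vectors $\xi_{\gamma,m}$ lie in a subspace of dimension at most $\theta|I_m|$. The pairs $(\gamma,m')$ share their future and the last label of their past, so they form a thin set. The same computation applies, with $m$ and $m'$ exchanged.

\medskip\noindent\textbf{Claim 2.} \emph{$|B^{0,N}_{st}-B^{0,m}_{st}-B^{m,N}_{st}-\kappa_{st}|\le47\delta N$.}

Let $\gamma\in\Gamma$ and $g,h\in G$. By Lemma \ref{isthin} the set $S=S(g,h)\cup\{(\gamma,s),(\gamma,t)\}$ is thin. With $F=P_SV^*VP_S$ we have
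$$\langle L_{g,h}\xi_{\gamma,t},\xi_{\gamma,s}\rangle=\langle M_{g,h}Fe_{\gamma,t},Fe_{\gamma,s}\rangle .$$
By \eqref{thin}, this differs from $\langle M_{g,h}e_{\gamma,t},e_{\gamma,s}\rangle$ by at most $7\delta N$. Assume that $\gamma$ has distinct vertices, so that $a_{\gamma_j}(\gamma)=j$. The last matrix entry is then $\kappa_{st}$ for $(g,h)=(\gamma_0,\gamma_N)$. It is $0$ for $(g,h)=(\gamma_0,\gamma_m)$ and for $(g,h)=(\gamma_m,\gamma_N)$, because in these cases $(\gamma,m)\notin S(g,h)$. Hence
$$\big|\langle(L_{\gamma_0,\gamma_N}-L_{\gamma_0,\gamma_m}-L_{\gamma_m,\gamma_N})\xi_{\gamma,t},\xi_{\gamma,s}\rangle-\kappa_{st}\big|\le21\delta N .$$
For an arbitrary path the left side is at most $13N$. By \eqref{climb}, the proportion of labels giving a repeated vertex is at most $2N\eta\le2\delta$. Averaging and using \eqref{defect} proves the claim.

\medskip
The two claims give $|B_{st}-\kappa_{st}|\le4\beta\delta+47\delta N$ for $s\ne t$, while $|B_{tt}-\kappa_{tt}|\le\beta$. Consequently
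$$\|\kappa\|\le\|B\|+\beta+N(4\beta\delta+47\delta N)\le3\beta+1=484+6C,$$
and (b) follows from \eqref{kappa}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{hilbert}]
Identify $H$ with the $\ell_2$-sum of the spaces $H_N$, $N\ge3$, and let $\Delta$ be their algebraic sum. Let $\Omega$ and $\ell(g)$ now denote the coordinatewise maps on $\Delta$ obtained from Proposition \ref{local}. Then $Q(\Omega)\le1$ and $\|[u(g),\Omega]+\ell(g)\|\le161$. Choose $\alpha>0$ with $\alpha K_\Omega\le1$ and $161\alpha\le\varepsilon$. On $H\times\Delta$ define
$$\|(x,y)\|=\inf\Big\{\sum_j\big(\|x_j-\alpha\Omega y_j\|+\|y_j\|\big):(x,y)=\sum_j(x_j,y_j)\Big\},$$
where the sums are finite. By $z$-linearity,
\begin{equation}\label{norm}
\max\{\|x-\alpha\Omega y\|,\|y\|\}\le\|(x,y)\|\le\|x-\alpha\Omega y\|+\|y\| .
\end{equation}
So this is a norm, $x\mapsto(x,0)$ is an isometry, and $(x,y)\mapsto y$ is a metric quotient map onto $\Delta$. The completion $Z$ fits in an exact sequence $0\to H\to Z\to H\to0$. Put
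$$T_g(x,y)=\big(u(g)x+\alpha\ell(g)y,\ u(g)y\big).$$
If $(x',y')=T_g(x,y)$, then $x'-\alpha\Omega y'$ differs from $u(g)(x-\alpha\Omega y)$ by $\alpha([u(g),\Omega]+\ell(g))y$, which has norm at most $\varepsilon\|y\|$. By the definition of the norm, $T_g$ and $T_g^{-1}$ have norm at most $1+\varepsilon$. They extend to $Z$, and (a) follows.

Suppose that $\lambda$ is a compatible action with $\|\lambda(g)\|\le C$. The operator $\lambda(g)-T_g$ vanishes on the subspace $H$ and takes its values in it. Hence on $H\times\Delta$ we can write
$$\lambda(g)(x,y)=(u(g)x+\alpha d(g)y,\ u(g)y)$$
with $d(g):\Delta\to H$ linear, and $d$ is a derivation. Evaluating at $(\alpha\Omega y,y)$ and using \eqref{norm} gives $\|[u(g),\Omega]+d(g)\|\le C/\alpha$. The orthogonal projection onto $H_N$ commutes with $u$, so the compression of $d$ to $H_N$ is a derivation satisfying the same bound. For large $N$ this contradicts Proposition \ref{local}(b).
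\end{proof}

\section{Actions and ultrasummands}

We now fix the space and let the group vary.

\begin{theorem}\label{ultra}
For a Banach space $X$ the following are equivalent:
\begin{itemize}
\item[(a)] $X$ is an ultrasummand.
\item[(b)] No sequence $0\to X\to Z\to Y\to0$ is obstructed for an amenable group acting trivially on $X$.
\item[(c)] No such sequence is obstructed for a free abelian group acting trivially on $X$ and isometrically on $Y$.
\end{itemize}
\end{theorem}

An ultrasummand with the trivial action is a $G$-ultrasummand, so (a) implies (b) by Theorem \ref{CF}. Clearly (b) implies (c). The remaining implication follows from the two lemmas below. The first uses a large free abelian group to encode a directed set, in the spirit of \cite{GK}. The second was suggested by counting arguments with trees in module theory, such as those of \cite{S}.

Let $\Xco=X^{**}/X$, with quotient map $q$. Each finite dimensional subspace $F\subset\Xco$ has a linear section $s_F:F\to X^{**}$ of norm at most $6$. Indeed, choose a finite dimensional $F'\subset X^{**}$ with $q(F')=F$ and $q(2B_{F'})\supset B_F$. The principle of local reflexivity gives $T:F'\to X$ of norm at most $2$ which is the identity on $F'\cap X$. Then $\id-T$ factors through $F$ and yields $s_F$.

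Given a directed set $J$ and finite dimensional subspaces $F_j\subset\Xco$, let $\mathcal W(J,F_j)$ be the space of bounded, eventually constant nets $w=(w_j)_{j\in J}$ with $w_j\in F_j$, under the supremum norm. A \emph{lifting of the limit} is a bounded linear map $\mathcal L:\mathcal W(J,F_j)\to X^{**}$ such that $q\mathcal Lw=\lim w$.

\begin{lemma}\label{limit}
If $X$ satisfies (c), then the limit has a lifting for every choice of $J$ and $(F_j)$.
\end{lemma}

\begin{proof}
Let $G=\bigoplus_J\mathbb Z$, written additively, with generators $e_i$, $i\in J$. For each $g\in G$ choose an upper bound $j(g)\in J$ of $\supp g$. For $w\in\mathcal W(J,F_j)$ put
$$a_w(g)=\lim w-w_{j(g)},\qquad b_w(g,h)=s_{F_{j(g)}+F_{j(h)}}\big(w_{j(h)}-w_{j(g)}\big).$$
Then $w\mapsto y_w=(a_w,b_w)$ is a bounded linear map into
$$\ell_\infty(G;\Xco)\oplus_\infty\ell_\infty(G\times G;X^{**}).$$
The group acts isometrically on this space by $v(k)(a,b)=(a(\cdot+k),b(\cdot+k,\cdot+k))$. Let $Y$ be the closed linear span of the orbits of all the $y_w$. Every $(a,b)\in Y$ satisfies $qb(g,h)=a(g)-a(h)$. The pullback
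$$Z=\{(z,(a,b))\in X^{**}\oplus_\infty Y:qz=a(0)\}$$
is a twisted sum with subspace $X$ and quotient $Y$. The formula
$$T_g(z,(a,b))=\big(z+b(g,0),\ v(g)(a,b)\big)$$
defines a bounded lifting, for the trivial action on $X$. By (c) there is a compatible action $\lambda$.

Suppose that $w$ is constant on $\{j:j\ge i\}$. Then $a_w(g)=0$ if $g(i)\ne0$, and $b_w(g,h)=0$ if both $g(i)$ and $h(i)$ are nonzero. Therefore
$$\Big\|\frac1m\sum_{l=1}^mv(le_i)y_w\Big\|\le\frac{2\|y_w\|}m .$$
Since $G$ is abelian, the same holds for the translates of $y_w$. It follows that the vectors $v(g)y-y$, with $g\in G$ and $y\in Y$, span a dense subspace of $Y$.

Let $(\Phi_\iota)$ be a F{\o}lner net in $G$. The operators $\id-|\Phi_\iota|^{-1}\sum_{k\in\Phi_\iota}\lambda(k)$ vanish on $X$, so they induce uniformly bounded operators $S_\iota:Y\to Z$. If $\zeta\in Z$ is a preimage of $y$, then $S_\iota(v(g)y-y)$ converges to $\lambda(g)\zeta-\zeta$, which is a preimage of $v(g)y-y$. By density, $(S_\iota)$ converges pointwise to a bounded linear section $Y\to Z$. Its first coordinate $S:Y\to X^{**}$ satisfies $qS(a,b)=a(0)$. Thus $\mathcal Lw=Sy_w+s_{F_{j(0)}}w_{j(0)}$ is a lifting of the limit.
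\end{proof}

\begin{lemma}\label{tree}
For every Banach space $X$ there are $J$ and $(F_j)$ such that, if the limit has a lifting, then $X$ is an ultrasummand.
\end{lemma}

\begin{proof}
We may assume $X\ne0$. Let $\mathfrak m$ be a cardinal larger than the cardinality of $X^{**}$, and let $\mathcal F$ be the set of finite dimensional subspaces of $\Xco$. Let $\mathcal T$ be the set of all functions $\nu:\beta\to\mathcal F$, where $\beta$ ranges over the ordinals less than $\mathfrak m$. Define $J$ as the set of pairs $(A,F)$, with $A\subset\mathcal T$ finite and $F\in\mathcal F$, such that
\begin{equation}\label{admissible}
\nu'(\dom\nu)\subset F\quad\text{whenever }\nu,\nu'\in A\text{ and }\nu'\text{ properly extends }\nu .
\end{equation}
Any pair can be made to satisfy \eqref{admissible} by enlarging $F$. So $J$ is directed by inclusion in both coordinates. Put $F_{(A,F)}=F$, and assume that $\mathcal L$ is a lifting of the limit.

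For $\nu\in\mathcal T$ and $y\in\Xco$, let $w^{\nu,y}$ be the net whose value at $(A,F)$ is $y$ if $\nu\in A$ and $y\in F$, and is $0$ otherwise. For each $\nu$, the map $y\mapsto\mathcal Lw^{\nu,y}$ is a bounded homogeneous section of $q$. If one of these maps is additive, then $X$ is complemented in $X^{**}$.

Assume that none is additive. For each $\nu$ choose $y_\nu,y'_\nu\in\Xco$ such that
$$k_\nu=w^{\nu,y_\nu+y'_\nu}-w^{\nu,y_\nu}-w^{\nu,y'_\nu}\qquad\text{satisfies}\qquad\mathcal Lk_\nu\ne0 .$$
Define $\omega:\mathfrak m\to\mathcal F$ by transfinite recursion: $\omega(\beta)=\spn\{y_\nu,y'_\nu\}$, where $\nu=\omega|_\beta$. By the choice of $\mathfrak m$ there are ordinals $\beta_1<\beta_2<\cdots$ such that all the restrictions $\nu_i=\omega|_{\beta_i}$ give the same triple $(y_{\nu_i},y'_{\nu_i},\mathcal Lk_{\nu_i})=(y,y',x)$.

Fix $(A,F)\in J$. The net $k_{\nu_i}$ vanishes at $(A,F)$ unless $\nu_i\in A$. If $A$ contains two of the $\nu_i$, then $y,y'\in F$ by \eqref{admissible}, and all the $k_{\nu_i}$ vanish at $(A,F)$. So these nets have disjoint supports, and for every $m$,
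$$m\|x\|=\Big\|\mathcal L\sum_{i=1}^mk_{\nu_i}\Big\|\le2\|\mathcal L\|(\|y\|+\|y'\|).$$
This is impossible because $x\ne0$.
\end{proof}

\section{Equivariant projections}

After Theorem \ref{ultra} one may hope that, for an amenable group, it is enough that $X$ be an ultrasummand, whatever the action. This holds only for finite groups.

\begin{theorem}\label{finite}
For a group $G$ the following are equivalent:
\begin{itemize}
\item[(a)] $G$ is finite.
\item[(b)] No sequence is obstructed.
\item[(c)] No sequence in which $X$ is an ultrasummand and $Y$ is a Hilbert space, both with isometric actions, is obstructed.
\end{itemize}
\end{theorem}

\begin{proof}
Let $G$ be finite, let $(T_g)$ be a bounded lifting, and put $\lambda(g)=\Ave_hT_{gh}T_h^{-1}$. If $T$ lifts $(u(g),v(g))$ and $T'$ lifts $(u(k),v(k))$, then for $a,a'\in\mathfrak L(Y,X)$,
$$(T+a\pi)(T'+a'\pi)=TT'+(av(k)+u(g)a')\pi .$$
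So the product is an affine function of the pair of liftings, and it commutes with averages. Hence $\lambda(g)\lambda(k)=\Ave_h(T_{gkh}T_{kh}^{-1})(T_{kh}T_h^{-1})=\lambda(gk)$. Thus (a) implies (b), which implies (c).

By Theorem \ref{hilbert} it remains to contradict (c) when $G$ is infinite and amenable. Let $Y=\ell_2$ with the trivial action, and let $q:\ell_1\to\ell_2$ be a quotient map. Consider
$$M=\ell_1(G;\ell_1)\oplus_1\ell_1(G\times G;\ell_2)$$
with the action $m$ by left translations, diagonal on $G\times G$. Define an equivariant operator $\Phi:M\to\ell_1(G;\ell_2)$ by
$$\Phi(\delta_g\otimes p)=\delta_g\otimes qp,\qquad\Phi(\delta_{(g,h)}\otimes y)=(\delta_h-\delta_g)\otimes y .$$
Put $X=\ker\Phi$ and $Z=\Phi^{-1}(\delta_e\otimes\ell_2)$, and define $\pi:Z\to\ell_2$ by $\Phi z=\delta_e\otimes\pi z$. Then $0\to X\to Z\to\ell_2\to0$ is exact, and $T_gz=m(g)z+\delta_{(g,e)}\otimes\pi z$ is a bounded lifting. Below, $\Sigma$ denotes the sum of the coordinates on $\ell_1(G;\ell_1)$ or on $\ell_1(G;\ell_2)$.

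Suppose that $\lambda$ is a compatible action. The formula $d(g)\pi z=m(g)z-\lambda(g)z$ defines uniformly bounded operators $d(g):\ell_2\to M$ such that
$$d(gh)=m(g)d(h)+d(g),\qquad\Phi d(g)y=(\delta_g-\delta_e)\otimes y .$$
The space $M$ is a dual space on which $m$ acts by weak* continuous operators. Let $Ry$ be the weak* average of $h\mapsto d(h)y$ with respect to a left invariant mean. Then $R$ is an operator and $R=m(g)R+d(g)$ for all $g$. It follows that $\Phi Ry+\delta_e\otimes y$ is a translation invariant element of $\ell_1(G;\ell_2)$, so it is zero because $G$ is infinite. Applying $\Sigma$ we get $y=-q\Sigma R_1y$, where $R_1$ is the first coordinate of $R$. Thus the identity of $\ell_2$ factors through $\ell_1$, which is impossible.

It remains to see that $X$ is an ultrasummand. Let $\partial$ be the restriction of $\Phi$ to $\ell_1(G\times G;\ell_2)$. Its range is the set of elements of sum zero, on which $\delta_h\otimes y\mapsto\delta_{(e,h)}\otimes y$ is a right inverse. Hence, as a Banach space,
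$$X\simeq\ker(q\Sigma)\oplus\ker\partial\simeq\ker q\oplus\ker\big(\Sigma|_{\ell_1(G;\ell_1)}\big)\oplus\ker\partial .$$
The last two summands are complemented in dual spaces, so they are ultrasummands. That $\ker q$ is an ultrasummand is known from the work of Kalton and Pe{\l}czy\'nski \cite{KPe}, and we recall why. Write $\ell_1^{**}=\ell_1\oplus_1L$, where $L$ is an $\ell_1$-sum of spaces $L_1(\mu)$ with $\mu$ finite. By the Lewis--Stegall theorem \cite[Chapter III]{DU}, an operator $L_1(\mu)\to\ell_2$ factors through $\ell_1$ with a uniform control of norms, so it lifts through $q$. We obtain $T:\ell_1^{**}\to\ell_1$ which is the identity on $\ell_1$ and satisfies $qT=q^{**}$. It projects $(\ker q)^{**}=\ker q^{**}$ onto $\ker q$.
\end{proof}

The spaces in this proof are separable when $G$ is countable, for instance when $G=\mathbb Z$.

\section{Variations and comments}

\subsection{Isometric liftings} One cannot take $\varepsilon=0$ in Theorem \ref{hilbert}. For any bounded lifting, $T_gT_hT_{gh}^{-1}=\id+A$ with $A^2=0$. If the $T_g$ are isometries, then the powers $(\id+A)^n=\id+nA$ are bounded. Hence $A=0$ and $(T_g)$ is an action.

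\subsection{Equivariant maps without amenability} Let $\Delta\subset Y$ be a dense invariant subspace and let $\Sigma\supset X$ be a vector space to which the action $u$ extends linearly. In the terminology of \cite{CF}, a quasilinear map $\Omega:\Delta\lop X$ with values in $\Sigma$ is a \emph{$G$-centralizer} if the maps $u(g)\Omega-\Omega v(g)$ take values in $X$ and are uniformly bounded. It is proved there that, under (A) and (U), such a map is a bounded perturbation of an equivariant one. For reflexive $X$ this statement, unlike the splitting and lifting theorems, does not depend on the group. Nonlinear maps implementing bounded derivations were obtained earlier by Ferenczi and Rosendal \cite{FR}, see also Hamad \cite{H}. The argument below is a fixed point variant of that idea.

\begin{prop}
Let $G$ be any group and let $X$ be a reflexive $G$-space. For every $G$-centralizer $\Omega:\Delta\lop X$ there is a homogeneous map $\Psi:\Delta\to\Sigma$ such that $u(g)\Psi=\Psi v(g)$ for all $g$, and $\Psi-\Omega:\Delta\to X$ is bounded.
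\end{prop}

\begin{proof}
After renorming we may assume that $u$ and $v$ are isometric. For $y\ne0$, let $C_y$ be the closed convex hull of $\{u(g)^{-1}\Omega v(g)y:g\in G\}$ in the affine space $\Omega y+X$. It is weakly compact and lies within distance $C\|y\|$ of $\Omega y$, with $C$ independent of $y$. For $g\in G$ and a scalar $c\ne0$ we have $C_{cv(g)y}=cu(g)C_y$. The pairs $(g,c)$ with $cv(g)y=y$ form a group. They satisfy $|c|=1$, so the maps $cu(g)$ act on $C_y$ as affine isometries. By the theorem of Ryll-Nardzewski \cite{RN} they have a common fixed point. Choose such a point $\Psi y$ for one $y$ in each class $\{cv(g)y:c\ne0,\ g\in G\}$. Then $\Psi(cv(g)y)=cu(g)\Psi y$ and $\Psi0=0$ define the required map.
\end{proof}

\subsection{What remains open} The twisted Hilbert space in Theorem \ref{hilbert} is built from the group, and the regular representation occurs in it with infinite multiplicity. We do not know whether the Kalton--Peck space $Z_2$ can be obstructed, nor whether one can always take $H=\ell_2(G)$. The group in Theorem \ref{ultra} depends on $X$ and is very large. Some dependence on $X$ is to be expected, and Theorem \ref{finite} shows that (U) is not necessary for each individual pair $(G,X)$. We do not know whether countable groups suffice in Theorem \ref{ultra} when $X$ is separable.

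\end{document}
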